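\documentclass{amsart}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[An elementary proof of a strong central limit theorem]
{An elementary proof of the strong central limit theorem for random surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a two dimensional lattice field with action $V(\na\phi(\cdot))$, where $V$ is uniformly convex and $V'''$ is bounded. Conlon and Spencer proved that the third $\mu$ derivative of $\log\langle e^{\mu(\phi(0)-\phi(x))}\rangle$ is bounded uniformly in $x$ and $\mu$, provided the ellipticity ratio of $V''$ exceeds $1/2$. We give a short self-contained proof which works for every ellipticity ratio. Its tools are the maximum principle for a finite dimensional heat equation and summation by parts over squares. Neither stochastic dynamics nor the theory of singular integrals is needed.
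\end{abstract}

\maketitle

\section{Introduction.}

The random surfaces studied here are specified by a $C^3$ potential $V:\R^2\to\R$. We assume that there are constants $0<\la\le\La$ and $M<\infty$ such that
\be\label{hyp}
\la I\le V''(z)\le\La I,\qquad |V'''(z)[a,b,c]|\le M|a||b||c|,\qquad z,a,b,c\in\R^2 .
\ee
No symmetry of $V$ is assumed, and $V''$ need not be diagonal. Let $Q=\Z^2/L\Z^2$ be the periodic square of side $L\ge2$. The gradient of $\phi:Q\to\R$ has components $\na_i\phi(y)=\phi(y+{\bf e}_i)-\phi(y)$, $i=1,2$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm on $Q$, and $\na^*$ for the adjoint of $\na$. For $m>0$ let $P_{Q,m}$ be the probability measure proportional to
\be\label{measure}
\exp\Big[-\sum_{y\in Q}\Big\{V(\na\phi(y))+\frac12m^2\phi(y)^2\Big\}\Big]\prod_{y\in Q}d\phi(y).
\ee

By an \emph{infinite volume measure} we mean any limit in distribution of the field $\na\phi$ under $P_{Q,m}$, along a sequence with $L\to\infty$ on which $m$ may vary. This covers the massive measures on $\Z^2$ and, by a diagonal argument, their massless limit (see \cite{fs}). These are the measures considered in \cite{cs}. Denoting expectation by $\langle\cdot\rangle$, we set
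\[
g(x,\mu)=\log\langle e^{\mu(\phi(0)-\phi(x))}\rangle,\qquad x\in\Z^2,\ \mu\in\R .
\]

\begin{theorem}\label{main}
Assume \eqref{hyp}, and let $C=C_0\La^3/\la^6$ with $C_0$ a suitable absolute constant. Then for every $P_{Q,m}$ and every infinite volume measure,
\be\label{third}
\Big|\frac{\pa^3g(x,\mu)}{\pa\mu^3}\Big|\le CM,\qquad x\in\Z^2,\ \mu\in\R .
\ee
Consequently $\big|g(x,\mu)-\frac{\mu^2}{2}\langle(\phi(0)-\phi(x))^2\rangle\big|\le CM|\mu|^3/6$.
\end{theorem}

\noindent\textbf{Remark:} For $\la/\La>1/2$ this is the main theorem of Conlon and Spencer \cite[Theorem 1.1]{cs}. The proof below makes no use of that restriction.

\smallskip
A few more lines give the second theorem of \cite{cs}, again for all $\la/\La$. For lattice points, $|x|$ denotes the maximum norm.

\begin{theorem}\label{decay}
Assume \eqref{hyp}. There are $C,\delta>0$, depending only on $\la,\La$, such that for every infinite volume measure
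\[
|\langle(\phi(0)-\phi(x))^3\rangle|\le CM(1+|x|)^{-\delta},\qquad x\in\Z^2 .
\]
\end{theorem}

\smallskip
\noindent\textbf{Relation to earlier work:} Central limit theorems for these models go back to Naddaf and Spencer \cite{ns}, who treated macroscopic averages. A local limit theorem for a single height is due to Wu \cite{wu}. The proof of \eqref{third} in \cite{cs} applies the Helffer-Sj\"ostrand formula twice and solves an elliptic system in two lattice variables. It then invokes weighted Calder\'on-Zygmund theory and interpolation. We keep two ideas from that paper. One is to reduce the problem to a trilinear estimate for linear functionals of $\na\phi$. The other is to perturb around the Gaussian with stiffness $\La$, using power weights for which its covariance has norm close to the unweighted one.

The closest later work known to us is that of Conlon and Dabkowski \cite{cd}, who go beyond \cite{cs} in their study of the dipole gas. As we understand their method, it realizes the measure as the equilibrium of a new stochastic dynamics. The linearized dynamics is controlled by $\ell^p$ estimates of Meyers type \cite{meyers}, which again rest on singular integrals and interpolation. In view of \cite{cd} we claim no priority for dropping the condition $\la/\La>1/2$. The contribution of this paper is the elementary proof.

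Our tools are classical. The flow in \S2 is Polchinski's equation \cite{pol,bk} with a covariance linear in time, as in Eldan's stochastic localization \cite{eldan}. The Riccati equation for its Hessian is well known; see \cite{bbd}. The argument in \S3 is a lattice form of the Dirichlet growth argument of Morrey \cite{morrey} and the hole filling of Widman \cite{widman}. The chain of dyadic averages in \S4 is the one used to prove Morrey's embedding theorem. No result from these papers is assumed.

\medskip
\noindent\textbf{Idea of Proof:} Up to a quadratic term, $g$ is the value at time $1$ of the logarithm of a solution to a heat equation on the space of fields. The initial datum is the non-Gaussian part of the action, whose second and third derivatives are bounded by \eqref{hyp}. The maximum principle carries these bounds to time $1$, in any norm in which the Gaussian covariance is almost a contraction. We use a norm which dominates $\ell^\infty$, and in which a field of unit $\ell^2$ norm spread over a square of side $2^j$ is exponentially small in $j$. Since $\phi(0)-\phi(x)$ is obtained by pairing $\na\phi$ with a sum of such fields, the third moment is bounded by a geometric series.

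In \S2 we prove the third moment estimate for general norms, and in \S3 we construct the norms. The dyadic sum is carried out in \S4.

\section{The Third Moment Estimate}

The aim of this section is to bound third moments of linear functionals of $\na\phi$ under $P_{Q,m}$, uniformly over linear tilts of the measure. The field $\sqrt\La\,\phi$ has a law of the form \eqref{measure}, with constants $\la/\La$, $1$, $M\La^{-3/2}$ in \eqref{hyp}. It therefore suffices to prove both theorems when $\La=1$, which we assume from now on. Put
\[
U(z)=\tfrac12|z|^2-V(z),\qquad T=\na(\na^*\na+m^2)^{-1}\na^*,\qquad k=(1-\la/2)^{-1}.
\]
Then $|U''|\le1-\la$ and $|U'''|\le M$. The operator $T$ acts on vector fields $f:Q\to\R^2$. It is symmetric, and $0\le T\le I$.

We call a norm $N$ on vector fields \emph{admissible} if
\begin{itemize}
\item[(i)] $N(f)\le N(f')$ whenever $|f(y)|\le|f'(y)|$ for all $y\in Q$;
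\item[(ii)] $N(Tf)\le kN(f)$ for all $f$.
\end{itemize}
The norm $\|\cdot\|$ is one example. For vector fields $h,a,b,c$ define
\[
\Ga(h)=\log\langle e^{(h,\na\phi)}\rangle,\qquad \ka_h(a,b,c)=D^3\Ga(h)[a,b,c].
\]
The symmetric trilinear form $\ka_h$ is the centered third moment of $\na\phi$ under the measure tilted by $e^{(h,\na\phi)}$.

\begin{theorem}\label{flow}
Let $N_1,N_2,N_3$ be admissible norms such that
\be\label{holder}
\sum_{y\in Q}|a(y)||b(y)||c(y)|\le N_1(a)N_2(b)N_3(c)\quad\text{for all }a,b,c .
\ee
Then for all $h,a,b,c$,
\be\label{trilinear}
|\ka_h(a,b,c)|\le8\la^{-3}M\,N_1(a)N_2(b)N_3(c).
\ee
In addition, $D^2\Ga(h)[a,a]\le2\la^{-1}\|a\|^2$.
\end{theorem}

We first treat $U\in C_c^\infty(\R^2)$, and pass to the given $U$ at the end of the proof. Let $\zeta$ be the centered Gaussian vector field with covariance $T$, which is the law of $\na\phi$ when $U=0$. For functions $G$ of a vector field $\xi$, the heat semigroup $S_tG(\xi)=E\,G(\xi+\sqrt t\,\zeta)$ has generator $\frac12{\rm tr}(TD^2)$. Define
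\[
F_0(\xi)=\sum_{y\in Q}U(\xi(y)),\qquad F_t=\log S_te^{F_0},\quad 0\le t\le1 .
\]
The function $F$ and all its derivatives in $(t,\xi)$ are bounded, with bounds which may depend on $Q$ and $U$. The law of $\na\phi$ has density proportional to $e^{F_0}$ with respect to that of $\zeta$. Completing the square therefore gives
\be\label{shift}
\Ga(h)=\tfrac12(h,Th)+F_1(Th)-F_1(0).
\ee

The heat equation for $e^F$ reads $\pa_tF=\frac12{\rm tr}(TD^2F)+\frac12(DF,TDF)$. We differentiate it twice and three times in $\xi$. With $H=D^2F$, $K=D^3F$ and
\[
\cL G=\pa_tG-\tfrac12{\rm tr}(TD^2G)-(TDF,DG),
\]
acting entry by entry, the result is
\begin{align}
\cL H&=HTH,\label{riccati}\\
\cL K[a,b,c]&=K[THa,b,c]+K[a,THb,c]+K[a,b,THc].\label{linear}
\end{align}

\begin{lem}[Maximum principle]\label{max}
Let $G_t(\xi)$, $0\le t\le1$, take values in a finite dimensional normed space, and be smooth and bounded with bounded derivatives. Then
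\[
\sup_\xi|G_t|\le\sup_\xi|G_0|+\int_0^t\sup_\xi|\cL G_s|\,ds .
\]
\end{lem}

\begin{proof}
By the product rule $[\pa_t-\frac12{\rm tr}(TD^2)](e^FG)=e^F\cL G$. Duhamel's formula gives
\[
e^{F_t}G_t=S_t(e^{F_0}G_0)+\int_0^tS_{t-s}(e^{F_s}\cL G_s)\,ds .
\]
Take norms, and use that $S_{t-s}$ is an average with $S_{t-s}e^{F_s}=e^{F_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
Suppose first that $U\in C_c^\infty$, with $|U''|\le\beta_0$, $|U'''|\le M_0$ and $0<k\beta_0<1$. Fix an admissible norm, and let $\beta(t)$ be the supremum over $\xi$ of the corresponding operator norm of $H_t(\xi)$. Since $H_0(\xi)$ is multiplication by $U''(\xi(y))$, property (i) gives $\beta(0)\le\beta_0$. By \eqref{riccati}, (ii) and Lemma \ref{max},
\be\label{beta}
\beta(t)\le\beta_0+k\int_0^t\beta(s)^2\,ds,\qquad\text{whence}\qquad
\beta(t)\le\frac{\beta_0}{1-k\beta_0t}\,.
\ee

Next let $\ga(t)$ be the supremum of $|K_t(\xi)[a,b,c]|$ over all $\xi$ and all $a,b,c$ with $N_1(a),N_2(b),N_3(c)\le1$. By \eqref{holder} we have $\ga(0)\le M_0$. We apply Lemma \ref{max} to \eqref{linear}, using \eqref{beta} for each of the three norms, and obtain
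\[
\ga(t)\le M_0+\int_0^t\frac{3k\beta_0}{1-k\beta_0s}\,\ga(s)\,ds .
\]
Gronwall's inequality gives $\ga(1)\le M_0(1-k\beta_0)^{-3}$. Now \eqref{shift} shows that $\ka_h(a,b,c)=K_1(Th)[Ta,Tb,Tc]$ and $D^2\Ga(h)=T+TH_1(Th)T$. With $\theta=k/(1-k\beta_0)$ we conclude that
\be\label{smooth}
|\ka_h(a,b,c)|\le\theta^3M_0N_1(a)N_2(b)N_3(c),\qquad D^2\Ga(h)[a,a]\le\theta\|a\|^2 .
\ee
Note that $\theta=2/\la$ when $\beta_0=1-\la$.

It remains to approximate the given $U$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R\ge1$ put $\chi_R(z)=\chi(R^{-1}\log(1+|z|^2))$. With $C$ independent of $R$, we have $|D^j\chi_R|\le CR^{-1}(1+|z|)^{-j}$ for $j=1,2,3$, and $|D^jU|\le C(1+|z|)^{2-j}$ for $j=0,1,2$. By the Leibniz rule, a mollification $U_R\in C_c^\infty$ of $\chi_RU$ satisfies
\[
|U_R''|\le1-\la+C/R,\qquad|U_R'''|\le M+C/R .
\]
We choose it within $1/R$ of $\chi_RU$ in the uniform norm. Then $U_R\to U$ pointwise as $R\to\infty$, and $U_R(z)\le\frac12(1-\la)|z|^2+C(1+|z|)$. By dominated convergence in \eqref{measure}, with $Q$ and $m$ fixed, the tilted moments for $U_R$ converge to those for $U$. The theorem follows from \eqref{smooth} for $U_R$ on letting $R\to\infty$.
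\end{proof}

\section{A Weighted Norm Inequality on $\ell^2$}

Here we produce the admissible norms to be used in \S4. The argument is deterministic and does not rely on Theorem \ref{flow}. Let $d(y,z)$ be the distance on $Q$ induced by the maximum norm, and set
\[
\al=\la/128,\qquad w_z(y)=[1+d(y,z)]^{-\al},\qquad \|f\|_w^2=\sum_{y\in Q}w(y)|f(y)|^2 .
\]

\begin{proposition}\label{weight}
For all $z\in Q$ and $f:Q\to\R^2$ we have $\|Tf\|_{w_z}\le k\|f\|_{w_z}$.
\end{proposition}

\begin{proof}
Let $v=(\na^*\na+m^2)^{-1}\na^*f$ and $u=f-\na v$, so that $Tf=\na v$ and $\na^*u=m^2v$. Put $\cE=|\na v|^2+|u|^2+m^2v^2$. For integers $r\ge0$ consider the square $B=B_r=\{y:d(y,z)\le r\}$ and the ring $A=A_r=\{y:r\le d(y,z)\le r+1\}$. We claim that
\be\label{square}
\sum_{B_r}\cE\le\sum_{B_r}|f|^2+32(r+1)\sum_{A_r}\cE .
\ee

For a constant $c$, test the equation $\na^*u=m^2v$ against $(v-c){\bf 1}_B$. This gives
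\[
\sum_Bu\cdot\na v+\rho=m^2\sum_Bv(v-c),\qquad
\rho=\sum_{y,i}u_i(y)\,[v(y+{\bf e}_i)-c]\,\na_i{\bf 1}_B(y).
\]
Since $|f|^2=|\na v|^2+|u|^2+2u\cdot\na v$ and $2v(v-c)\ge v^2-c^2$, it follows that
\be\label{test}
\sum_B\cE\le\sum_B|f|^2+2|\rho|+m^2|B|c^2 .
\ee
If $B=Q$ then $\rho=0$, and $c=0$ gives \eqref{square}. Otherwise $2r+2\le L$, and $A$ is the image of a square ring in $\Z^2$. In particular $A$ is connected, $2r+1\le|A|\le16(r+1)$, and $|B|=(2r+1)^2$. Take $c$ to be the mean of $v$ over $A$, so that $|B|c^2\le(2r+1)\sum_Av^2$. Summing increments along paths in $A$ shows that $|v-c|\le\sqrt2\sum_A|\na v|$ on $A$. A term of $\rho$ vanishes unless $y$ and $y+{\bf e}_i$ both lie in $A$. Hence by the Schwarz inequality
\[
|\rho|\le2\Big(\sum_A|\na v|\Big)\Big(\sum_A|u|\Big)\le|A|\sum_A\big(|\na v|^2+|u|^2\big).
\]
Inserting these bounds into \eqref{test} proves \eqref{square}.

Now let $\om_r=(1+r)^{-\al}$. Multiply \eqref{square} by $\om_r-\om_{r+1}$ and sum over $r\ge0$. We have $\sum_r(\om_r-\om_{r+1}){\bf 1}_{B_r}=w_z$. Moreover $(r+1)(\om_r-\om_{r+1})\le\al\om_r$, and $\sum_r\om_r{\bf 1}_{A_r}\le3w_z$ because $\om_r\le2\om_{r+1}$. Therefore
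\[
(1-96\al)\sum_Qw_z\cE\le\|f\|_{w_z}^2 .
\]
The result follows, since $|Tf|^2\le\cE$ and $1-96\al=1-3\la/4\ge k^{-2}$.
\end{proof}

Thus each $\|\cdot\|_{w_z}$ is admissible. As $T$ is symmetric, so is the dual norm $\|\cdot\|_{1/w_z}$. So also is
\[
\|f\|_*=\max_{z\in Q}\|f\|_{w_z},\qquad\text{which satisfies}\qquad\max_y|f(y)|\le\|f\|_*\le\|f\| .
\]

\section{Summation over Dyadic Scales}

We now write $\phi(0)-\phi(x)$ as a sum over scales and apply Theorem \ref{flow} term by term. We work with $P_{Q,m}$ and $0<|x|\le L/2$. Let $J\ge0$ be the least integer with $2^J\ge|x|$, so that $2^J\le L$. For $0\le j\le J$ define the squares and averages
\[
Q_j=\{0,\dots,2^j-1\}^2,\qquad\phi_j(z)=4^{-j}\sum_{y\in Q_j}\phi(z+y).
\]

\begin{lem}\label{dyadic}
There are vector fields $h_0,\dots,h_J$ whose sum $h$ satisfies $\phi(0)-\phi(x)=(h,\na\phi)$ for all $\phi$, and such that
\be\label{pieces}
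\|h_j\|\le2,\qquad\|h_j\|_*\le6\cdot2^{-\al j/2}.
\ee
\end{lem}

\begin{proof}
We have $\na_i\phi_j(z)=2^{-j}(b,\na\phi)$, where $b=2^{-j}{\bf 1}_{z+Q_j}{\bf e}_i$ has $\|b\|=1$. At most $8(r+1)$ sites lie at distance $r$ from a given site. Treating distances $r<2^j$ and $r\ge2^j$ separately, we find
\[
\|b\|_*^2\le4^{-j}\sum_{r<2^j}8(r+1)^{1-\al}+2^{-\al j}\le9\cdot2^{-\al j}.
\]
Summing along a lattice path of $n$ steps from $z$ to $z'$ then gives
\be\label{path}
\phi_j(z)-\phi_j(z')=(f,\na\phi),\qquad\|f\|\le n2^{-j},\quad\|f\|_*\le3n2^{-j}2^{-\al j/2}.
\ee
For $j<J$, the value $\phi_{j+1}(0)$ is the mean of $\phi_j$ over the four points of $\{0,2^j\}^2$. Shortest paths from $0$ to these points have mean length $2^j$. Hence $\phi_j(0)-\phi_{j+1}(0)=(p_j,\na\phi)$, where $p_j$ is supported in $Q_{j+1}$, $\|p_j\|\le1$ and $\|p_j\|_*\le3\cdot2^{-\al j/2}$. Put $h_j=p_j-p_j(\cdot-x)$ for $j<J$. Let $h_J$ represent $\phi_J(0)-\phi_J(x)$ as in \eqref{path}, with $n\le2^{J+1}$. Then \eqref{pieces} holds, and $\sum_j(h_j,\na\phi)$ telescopes to $\phi(0)-\phi(x)$.
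\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{dyadic}, $g(x,\mu)=\Ga(\mu h)$. The norms $\|\cdot\|$, $\|\cdot\|$, $\|\cdot\|_*$ satisfy \eqref{holder}. We apply Theorem \ref{flow} to $h_i,h_j,h_l$, placing the field with the largest index in the third slot. By \eqref{pieces},
\be\label{term}
|\ka_{\mu h}(h_i,h_j,h_l)|\le192\,\la^{-3}M\,2^{-\al\max(i,j,l)/2}.
\ee
Since $\max(i,j,l)\ge(i+j+l)/3$, summation over $i,j,l$ yields
\[
\Big|\frac{\pa^3g(x,\mu)}{\pa\mu^3}\Big|=|\ka_{\mu h}(h,h,h)|
\le192\,\la^{-3}M\Big(\sum_{j\ge0}2^{-\al j/6}\Big)^3\le C_0\la^{-6}M .
\]
This is \eqref{third} for $P_{Q,m}$, because every nonzero point of $Q$ has a representative with $0<|x|\le L/2$, and $g(0,\mu)=0$.

Let $X=\phi(0)-\phi(x)$. By translation invariance $\langle X\rangle=0$, so the last assertion of Theorem \ref{flow} gives $g(x,\mu)\le\la^{-1}\|h\|^2\mu^2\le4\la^{-1}(J+1)^2\mu^2$. For fixed $x$ this bound is uniform in $L\ge2|x|$ and $m>0$. The variables $X^ne^{\mu X}$, $0\le n\le3$, are therefore uniformly integrable, and their expectations converge along any sequence defining an infinite volume measure. Hence \eqref{third} and $\langle X\rangle=0$ persist in the limit. The last statement of the theorem is Taylor's formula at $\mu=0$.
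\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
By the limiting argument just given, it suffices to bound $\langle X^3\rangle=\ka_0(h,h,h)$ for $P_{Q,m}$ with $L\ge2|x|$. In view of Theorem \ref{main} we may assume $J\ge3$. Constants $C$ below depend only on $\la$. Put $I=\lfloor J/2\rfloor$, $a=\sum_{j<I}p_j$ and $a'=a(\cdot-x)$.

By \eqref{term}, the terms $\ka_0(h_i,h_j,h_l)$ with $\max(i,j,l)\ge I$ contribute at most $CM2^{-\al I/4}$. The remaining terms add up to
\[
\ka_0(a-a',a-a',a-a')=-3\ka_0(a,a',a-a'),
\]
because $\ka_0(a,a,a)=\ka_0(a',a',a')$ by translation invariance. We have $\|a\|=\|a'\|\le I$. The field $a$ is supported in $Q_I$, while $a'$ is supported at distance at least $|x|-2^I\ge2^{J-2}$ from $0$. Thus
\[
\|a\|_{1/w_0}\le I2^{\al I/2},\qquad\|a'\|_{w_0}\le2I2^{-\al J/2},\qquad\|a-a'\|_*\le2I .
\]
These three norms satisfy \eqref{holder}, so $|\ka_0(a,a',a-a')|\le CMJ^32^{-\al J/4}$ by Theorem \ref{flow}. Altogether $|\langle X^3\rangle|\le CM2^{-\al J/8}\le CM|x|^{-\al/8}$.
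\end{proof}

\end{document}
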